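\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clw}{\mathcal{W}}
\DeclareMathOperator{\Int}{Int}

\title{The universal groupoid of a topological Ore semigroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a closed Ore semigroup with dense interior in a second countable
locally compact group. Sundar proved that every isometric representation of
$P$ with commuting range projections integrates to a representation of one
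universal groupoid $C^{*}$-algebra. We give a short, self-contained proof.
It rests on the observation that every character of the von Neumann algebra
generated by the range projections, normal or not, commutes with integration
of these projections. No dilation, Borel functional calculus or
disintegration theorem is used.
\end{abstract}

\noindent {\bf AMS Classification No.:} Primary 22A22; Secondary 43A65, 46L55.

\section{Introduction}

Groupoids entered the study of Wiener-Hopf operators through the work of
Muhly and Renault \cite{MR}. Their method was developed by Nica \cite{Nica}
and by Hilgert and Neeb \cite{HN}, and was extended to locally compact Ore
semigroups by Renault and Sundar \cite{RS}. These papers treat the regular
representation. In \cite{Sun16}, Sundar showed that a single groupoid accounts
for all isometric representations whose range projections commute. Our purpose
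is to simplify the proof of that theorem.

Let $P \subset G=PP^{-1}$ be a topological Ore semigroup and let $V$ be such a
representation on $\clh$. Put $W_{ab^{-1}}:=V_{b}^{*}V_{a}$ and
$E_{g}:=W_{g}W_{g}^{*}$. Let $\Omega_{u}$ be the space of closed sets
$A \subset G$ with $P^{-1} \subset A$ and $P^{-1}A \subset A$. Theorem 7.3 of
\cite{Sun16} (we follow the arXiv numbering) provides a $*$-homomorphism
$\lambda:C^{*}(\Omega_{u}\rtimes P) \to B(\clh)$ with
\[
\lambda(\widetilde{f})=\int \Delta(g)^{-\frac{1}{2}}f(g)W_{g^{-1}}\,dg
\qquad (f \in C_{c}(G)),
\]
where $\widetilde{f}(A,g)=f(g)$, and asserts that these operators generate its
range. Proposition 7.2 there says the same with $\Omega_{u}$ replaced by the
spectrum $\Omega$ of the $C^{*}$-algebra $\cla$ generated by the averages
$\int f(g)E_{g}\,dg$.

Much of the original proof is caused by the fact that $\cla$ need not contain
the projections $E_{g}$. A character of $\cla$ has to be described through its
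support. Invariance of $\Omega$ is obtained from a transfer operator and a weak$^{*}$
limit of states. The $E_{g}$ are then recovered by Borel functional calculus
and two approximation arguments, in order to establish covariance. The proof
also imports a criterion for Haar systems and a dilation theorem from
\cite{RS}, a density theorem modelled on \cite{MR}, and Renault's
disintegration theorem.

We know of no other proof in this generality. The closest later work is
Section 2 of \cite{Sun22}, where $G$ is abelian and a crossed product replaces
the groupoid. It passes to the unitary dilation of $V$, and it still relies on
the analysis of supports in \cite{Sun16} and on Borel functional calculus. The
half-line is treated in \cite{Sun25}, and discrete groups are covered by the
theory of partial representations \cite{Exel}.

We replace $\cla$ by the von Neumann algebra $\clm$ generated by the $E_{g}$,
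which contains both the projections and their averages. A character $\chi$ of
$\clm$ is usually not normal. But $g \mapsto \chi(E_{g})$ is monotone, hence
locally constant off a null set, and we show in a few lines that
\[
\chi\Big(\int f(g)E_{g}\,dg\Big)=\int f(g)\chi(E_{g})\,dg.
\]
After this one can argue much as for a discrete group. Gelfand duality gives a
representation of the continuous functions on a space of closed sets, and its
covariance is a one-line computation. None of the tools listed above is needed.
Invariance of $\Omega$, the subject of Section 5 of \cite{Sun16}, plays no role
in the theorem for $\Omega_{u}$ and becomes a short corollary.

Section 2 sets up the groupoid and Section 3 the relations among the $W_{g}$.
This material is essentially known, and we prove it so that the argument is
complete. The displayed identity and its consequences are in Section 4. In
Section 5 we prove the theorem for $\Omega_{u}$ and $\Omega$ together. Borrowed
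ideas are credited where they occur.

\section{Preliminaries}

We fix a second countable locally compact group $G$ and a closed subsemigroup
$P$ with $e \in P$, subject to
\begin{enumerate}
\item[(C1)] $G=PP^{-1}$, and
\item[(C2)] $\overline{\Int(P)}=P$.
\end{enumerate}
We write $dg$ for left Haar measure and $\Delta$ for the modular function, so
that $\int f(g)\,dg=\int f(g^{-1})\Delta(g)^{-1}dg$. Operator integrals are
weak integrals. By \emph{tensor approximation} we mean the standard fact that
a function in $C_{c}(Z_{1}\times Z_{2})$, for locally compact Hausdorff $Z_{i}$,
is a uniform limit of finite sums of functions $f_{1}\otimes f_{2}$, with
$f_{i}\in C_{c}(Z_{i})$ and all supports in one compact set.

Call $S \subset G$ \emph{hereditary} if $P^{-1}S \subset S$. We do not assume
that $S$ is closed or measurable. For closed sets, part (2) below is Lemma
II.12 of \cite{HN} and Lemma 4.1 of \cite{RS}. Our proof of it is the usual
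proof of Steinhaus' theorem.

\begin{lmma}
\label{hereditary}
If $S$ is hereditary, then
\begin{enumerate}
\item[(1)] $\Int(S)=\Int(P)^{-1}S=\Int(P)^{-1}\overline{S}$ and
$G\setminus \overline{S}=\Int(P)(G \setminus S)$, and
\item[(2)] $\Int(S)$ is dense in $\overline{S}$, and $\partial S$ is a null set.
\end{enumerate}
\end{lmma}
\textit{Proof.} The set $\Int(P)^{-1}S$ is open and lies in $S$. Conversely,
$g$ lies in the closure of $\Int(P)g$ by (C2). So if $g \in \Int(S)$, then $S$
meets $\Int(P)g$, that is, $g \in \Int(P)^{-1}S$. The open set $\Int(P)g$ meets
$S$ exactly when it meets $\overline{S}$, which gives the second equality. As
$P(G\setminus S)\subset G \setminus S$, the same argument with $P^{-1}$ in
place of $P$ gives the third.

Density follows from (1) and (C2). Let $K \subset \partial S$ be compact. For
$a \in \Int(P)$, the set $a^{-1}K$ lies in $\Int(S)$ and so misses $K$. Thus
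$\|1_{a^{-1}K}-1_{K}\|_{1}=2\|1_{K}\|_{1}$. Let $a \to e$. Translation is
continuous in $L^{1}(G)$, so $K$ is null. Hence so is the $\sigma$-compact set
$\partial S$. \hfill $\Box$

\medskip
Give the set of closed subsets of $G$, including $\emptyset$, the Fell topology
\cite{Fell}, which is called the Vietoris topology in \cite{RS,Sun16}. It is
compact and metrisable. Convergence $A_{n}\to A$ means that each point of $A$
is a limit of points $g_{n}\in A_{n}$ ($n$ large), and that $A$ contains the
limit of each convergent sequence $g_{k}\in A_{n_{k}}$ with $n_{k}\to\infty$.
This description shows that $(A,g)\mapsto Ag$ is continuous and that
\[
Y:=\{A: A \textrm{ is closed and hereditary}\}, \qquad
\Omega_{u}=\{A \in Y: e \in A\}
\]
are compact. Right translation preserves $Y$. For $F \in C(Y)$, put
$(R_{g}F)(A):=F(Ag)$. For $\phi,\psi \in C_{c}(Y \times G)$, put
$\phi_{g}:=\phi(\cdot,g)$ and
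\begin{align*}
\widehat{\phi}(A)&:=\int \phi(A,g)1_{A}(g^{-1})\,dg,\\
(\phi*\psi)(A,g)&:=\int \phi(A,h)\psi(Ah,h^{-1}g)1_{A}(h^{-1})\,dh,\\
\phi^{*}(A,g)&:=\overline{\phi(Ag,g^{-1})}.
\end{align*}
For $f \in C_{c}(G)$, put $\widetilde{f}:=1 \otimes f$ and
$\widehat{f}(A):=\int f(g)1_{A}(g^{-1})\,dg$. The next lemma goes back to
Proposition II.13 of \cite{HN}; see also the proof of Theorem 4.3 of \cite{RS}
and Remark 4.5 of \cite{Sun16}.

\begin{lmma}
\label{generators}
We have $\widehat{\phi}\in C(Y)$ and $\phi*\psi \in C_{c}(Y \times G)$. The
unital algebra generated by $\{\widehat{f}:f \in C_{c}(G)\}$ is dense in $C(Y)$.
\end{lmma}
\textit{Proof.} Let $A_{n}\to A$ in $Y$. If $g \notin A$, then $g \notin A_{n}$
for large $n$. If $g \in \Int(A)$, then $A$ meets the open set $\Int(P)g$. For
large $n$ so does $A_{n}$, and then $g \in A_{n}$. Since $\partial A$ is null,
$1_{A_{n}}\to 1_{A}$ a.e., and dominated convergence gives the first assertion.

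If $\widehat{f}(A)=\widehat{f}(B)$ for all $f$, then the open set
$\Int(A)\setminus B$ is null, hence empty. So
$A=\overline{\Int(A)}\subset B$, and $A=B$ by symmetry. Thus the functions
$\widehat{f}$ form a self-adjoint family that separates points, and the
Stone-Weierstrass theorem applies. \hfill $\Box$

\medskip
Call a closed set $X \subset \Omega_{u}$ \emph{invariant} if $Ag \in X$
whenever $A \in X$ and $g^{-1}\in A$. In that case $XP \subset X$. For $A \in Y$
we have $Ag \in \Omega_{u}$ exactly when $g^{-1}\in A$, so $\Omega_{u}$ is
invariant.

For invariant $X$, the Deaconu-Renault groupoid $X \rtimes P$ consists of the
triples $(A,ab^{-1},B)$ with $A,B \in X$, $a,b \in P$ and $Aa=Bb$. Dropping the
redundant entry $B$ identifies it with the closed subspace
\[
X \rtimes P=\{(A,g)\in X \times G: g^{-1}\in A\}
\]
of $Y \times G$, with product $(A,g)(Ag,h)=(A,gh)$. By Tietze's theorem, the
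restriction map $C_{c}(Y \times G)\to C_{c}(X \rtimes P)$ is onto. The measures
$1_{A}(g^{-1})\,dg$ on the fibres $\{A\}\times A^{-1}$ have full support by
Lemma \ref{hereditary}, vary continuously by Lemma \ref{generators}, and are
left invariant because $g(Ag)^{-1}=A^{-1}$. So they form a Haar system, the one
used in \cite{Sun16}.

Restriction carries $\phi*\psi$ and $\phi^{*}$ to the convolution and
involution of $C_{c}(X \rtimes P)$. The $I$-norm of the restriction of $\phi$ is
\[
\|\phi\|_{I,X}:=\max\Big\{\sup_{X}\widehat{|\phi|},\
\sup_{X}\widehat{|\phi^{*}|}\Big\}.
\]
By definition, $C^{*}(X \rtimes P)$ is the completion of $C_{c}(X \rtimes P)$
in the largest $C^{*}$-seminorm dominated by the $I$-norm
\cite[Chapter II, Section 1]{Ren}.

\section{The partial isometries $W_{g}$}

\begin{dfn}
An isometric representation of $P$ is a strongly continuous family
$(V_{a})_{a \in P}$ of isometries on a Hilbert space $\clh$ with
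$V_{a}V_{b}=V_{ba}$. It has commuting range projections if the operators
$V_{a}V_{a}^{*}$ commute with one another.
\end{dfn}

From here on, $V$ is such a representation, with commuting range projections,
on $\clh \neq 0$. Call $b \in P$ a \emph{denominator} of $g \in G$ if
$gb \in P$. Denominators exist by (C1), and we put
\[
W_{g}:=V_{b}^{*}V_{gb}, \qquad E_{g}:=W_{g}W_{g}^{*}.
\]
For $a \in P$, this gives $W_{a}=V_{a}$. The following relations are
essentially Proposition 3.3 of \cite{Sun16}; compare \cite[31.16]{Exel}.

\begin{ppsn}
\label{relations}
Let $g,h \in G$ and $a \in P$.
\begin{enumerate}
\item[(1)] $W_{g}$ is independent of the denominator, is strongly continuous
in $g$, and satisfies $W_{g}^{*}=W_{g^{-1}}$.
\item[(2)] The $E_{g}$ are commuting projections, $E_{e}=1$ and
$E_{ag}\leq E_{g}$.
\item[(3)] $W_{g}W_{h}=E_{g}W_{hg}$ and $W_{g}E_{h}=E_{hg}W_{g}$.
\end{enumerate}
\end{ppsn}
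\textit{Proof.} If $b$ is a denominator of $g$ and $x \in P$, then $bx$ is
another, and $V_{bx}^{*}V_{gbx}=V_{b}^{*}V_{gb}$. By (C1), $bP$ meets $cP$ for
all $b,c \in P$. Hence $W_{g}$ is well defined, and any two elements of $G$
have a common denominator. If $x \in \Int(P)$, then $gbx \in \Int(P)$, so $bx$
is a denominator of all elements near $g$. This gives strong continuity. Since
$gb$ is a denominator of $g^{-1}$, we have $W_{g^{-1}}=W_{g}^{*}$.

As $E_{b}$ commutes with $E_{gb}$, we have $V_{b}E_{g}=E_{b}E_{gb}V_{b}=E_{gb}V_{b}$.
We record this together with its adjoint:
\begin{equation}
\label{intertwine}
V_{b}E_{g}=E_{gb}V_{b}, \qquad E_{g}V_{b}^{*}=V_{b}^{*}E_{gb}.
\end{equation}
For a common denominator $b$ of $g$ and $h$, it follows that
$E_{g}E_{h}=V_{b}^{*}E_{gb}E_{hb}V_{b}$. So the $E_{g}$ are commuting
projections. Also $W_{ag}=W_{g}V_{a}$, whence $E_{ag}\leq E_{g}$.

Finally, let $b$ be a common denominator of $g$ and $hg$. Then $gb$ is a
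denominator of $h$, and (\ref{intertwine}) gives
\[
W_{g}W_{h}=V_{b}^{*}E_{gb}V_{hgb}=E_{g}W_{hg}, \qquad
W_{g}E_{h}=V_{b}^{*}E_{hgb}V_{gb}=E_{hg}W_{g},
\]
which is (3). \hfill $\Box$

\section{Characters commute with integration}

Let $\clm$ be the commutative von Neumann algebra generated by
$\{E_{g}:g \in G\}$. For $f \in L^{1}(G)$, the operator
$E_{f}:=\int f(g)E_{g}\,dg$ commutes with $\clm'$ and so lies in $\clm$. For a
character $\chi$ of the $C^{*}$-algebra $\clm$, put
\[
S_{\chi}:=\{g \in G:\chi(E_{g})=1\}, \qquad A_{\chi}:=\overline{S_{\chi}}.
\]
The first formula is the one used for discrete groups in Section 4 of
\cite{Sun16}. By Proposition \ref{relations}(2), $S_{\chi}$ is hereditary and
contains $e$. Hence $A_{\chi}\in \Omega_{u}$, and
$\chi(E_{g})=1_{A_{\chi}}(g)$ off the null set $\partial S_{\chi}$.

The next lemma takes the place of Proposition 4.6 of \cite{Sun16}. Its proof
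is short because $\chi$ can be evaluated at a single projection $E_{g}$.

\begin{lmma}
\label{key}
For every character $\chi$ of $\clm$ and every $f \in L^{1}(G)$,
\[
\chi(E_{f})=\int f(g)1_{A_{\chi}}(g)\,dg.
\]
\end{lmma}
\textit{Proof.} The bounded functional $f \mapsto \chi(E_{f})$ is integration
against some $m \in L^{\infty}(G)$.

If $g \in S_{\chi}$ and $f$ vanishes off $P^{-1}g$, then
$E_{f}E_{g}=(\int f)E_{g}$, and so $\chi(E_{f})=\int f$. Thus $m=1$ a.e.\ on
$P^{-1}g$. If $g \notin S_{\chi}$ and $f$ vanishes off $Pg$, then
$E_{f}=E_{f}E_{g}$, and so $\chi(E_{f})=0$. Thus $m=0$ a.e.\ on $Pg$.

By Lemma \ref{hereditary}(1) and second countability, countably many sets of
the first kind cover $\Int(S_{\chi})$, and countably many of the second kind
cover $G \setminus A_{\chi}$. What remains is the null set $\partial S_{\chi}$.
Hence $m=1_{A_{\chi}}$ a.e. \hfill $\Box$

\medskip
The idea of working on all of $Y$ and testing covariance on the functions
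$\widehat{f}$ appears, for the unitary dilation, in Section 2 of \cite{Sun22}.
It applies to the $W_{g}$ directly if covariance is written as an intertwining
relation.

\begin{ppsn}
\label{pi}
There is a unital $*$-homomorphism $\pi:C(Y)\to \clm$ such that
$\chi(\pi(F))=F(A_{\chi})$ for all characters $\chi$. For
$\phi \in C_{c}(Y \times G)$, $F \in C(Y)$ and $g \in G$,
\begin{align}
\pi(\widehat{\phi})&=\int \pi(\phi_{h})E_{h^{-1}}\,dh, \label{average}\\
W_{g^{-1}}\pi(F)&=\pi(R_{g}F)W_{g^{-1}}. \label{covariance}
\end{align}
\end{ppsn}
\textit{Proof.} After the substitution $h \mapsto h^{-1}$, Lemma \ref{key} gives
\[
\widehat{f}(A_{\chi})=\chi\Big(\int f(h)E_{h^{-1}}\,dh\Big)
\qquad (f \in C_{c}(G)).
\]
So $\chi \mapsto F(A_{\chi})$ is continuous for $F=\widehat{f}$, and hence for
all $F \in C(Y)$ by Lemma \ref{generators}. Let $\pi(F)$ be the element of
$\clm$ with this Gelfand transform. Then $\pi$ is a unital $*$-homomorphism,
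and the last display is (\ref{average}) for $\phi=\widetilde{f}$. Multiplying
by $\pi(F)$ gives the case $\phi=F \otimes f$, and tensor approximation gives
the general case.

By Lemma \ref{generators}, it suffices to check (\ref{covariance}) for
$F=\widehat{f}$. Here $R_{g}\widehat{f}=\widehat{k}$ with $k(h):=f(g^{-1}h)$,
and Proposition \ref{relations}(3) yields
\[
W_{g^{-1}}\pi(\widehat{f})=\int f(h)E_{(gh)^{-1}}W_{g^{-1}}\,dh
=\pi(\widehat{k})W_{g^{-1}},
\]
as required. \hfill $\Box$

\medskip
Let $\Omega \subset \Omega_{u}$ be the image of the continuous map
$\chi \mapsto A_{\chi}$. It is compact, and
\begin{equation}
\label{norm}
\|\pi(F)\|=\sup_{\Omega}|F| \qquad (F \in C(Y)).
\end{equation}
Let $\cla$ be the $C^{*}$-algebra generated by $\{E_{f}:f \in L^{1}(G)\}$. The
following corollary shows that $\Omega$ is the $P$-space denoted by the same
letter in \cite{Sun16}. It is not needed for the theorem on $\Omega_{u}$.

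\begin{crlre}
\label{invariance}
The map $\pi$ induces an isomorphism $C(\Omega)\cong \cla$, and
$V_{a}^{*}\pi(F)V_{a}=\pi(R_{a}F)$ for $a \in P$. The set $\Omega$ is
invariant. In particular, $P$ acts injectively on $\Omega$, and
$\Omega \rtimes P$ has a Haar system.
\end{crlre}
\textit{Proof.} Since $E_{g}=1$ on $P^{-1}$, we have $1 \in \cla$. So
$\pi(C(Y))=\cla$ by Lemma \ref{generators} and (\ref{average}). The first
sentence now follows from (\ref{norm}) and (\ref{covariance}).

Let $F \in C(Y)$ vanish on $\Omega$. Then
$\pi(R_{g}F)E_{g^{-1}}=W_{g^{-1}}\pi(F)W_{g}=0$. Applying $\chi$ gives
$F(A_{\chi}g)=0$ for $g^{-1}\in S_{\chi}$, and by continuity for
$g^{-1}\in A_{\chi}$. As $F$ is arbitrary, $A_{\chi}g \in \Omega$ for these $g$.
\hfill $\Box$

\section{The main theorem}

The formula for $\lambda$ below, and the algebraic computations with it, follow
Theorem 6.7 of \cite{Sun16}. The norm estimate is the familiar Cauchy-Schwarz
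argument for the $I$-norm \cite{Ren}, carried out directly on $\clh$. The
determination of the range is in the spirit of Proposition 3.5 of \cite{MR}.

\begin{thm}[Sundar]
\label{main}
Let $V$ be an isometric representation of $P$ on $\clh$ with commuting range
projections, and let $X$ be $\Omega_{u}$ or $\Omega$. There is a
$*$-homomorphism $\lambda:C^{*}(X \rtimes P)\to B(\clh)$ such that
\[
\lambda(\widetilde{f})=\int \Delta(g)^{-\frac{1}{2}}f(g)W_{g^{-1}}\,dg
\qquad (f \in C_{c}(G)).
\]
Its range is the $C^{*}$-algebra $\clw$ generated by
$\{\int f(g)W_{g}\,dg:f \in C_{c}(G)\}$.
\end{thm}
\textit{Proof.} Put $U_{g}:=\Delta(g)^{-\frac{1}{2}}W_{g^{-1}}$. By
(\ref{covariance}) and Proposition \ref{relations},
\begin{equation}
\label{U}
U_{g}\pi(F)=\pi(R_{g}F)U_{g},\qquad U_{g}U_{h}=E_{g^{-1}}U_{gh},\qquad
U_{g}^{*}=\Delta(g)^{-1}U_{g^{-1}}.
\end{equation}
For $\phi \in C_{c}(Y \times G)$, define
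\[
\Lambda(\phi):=\int \pi(\phi_{g})U_{g}\,dg.
\]
The integrand is strongly continuous and compactly supported.

\medskip
\noindent\textit{Products and adjoints.} By (\ref{U}) and the substitution
$g=hk$,
\begin{align*}
\Lambda(\phi)\Lambda(\psi)
&=\iint \pi(\phi_{h}\,R_{h}\psi_{k})E_{h^{-1}}U_{hk}\,dk\,dh\\
&=\int\Big(\int \pi(\phi_{h}\,R_{h}\psi_{h^{-1}g})E_{h^{-1}}\,dh\Big)U_{g}\,dg
=\Lambda(\phi*\psi).
\end{align*}
The last equality is (\ref{average}) for the function
$(A,h)\mapsto \phi(A,h)\psi(Ah,h^{-1}g)$. Again by (\ref{U}),
\[
\Lambda(\phi)^{*}=\int \Delta(g)^{-1}U_{g^{-1}}\pi(\overline{\phi_{g}})\,dg
=\int U_{g}\pi(\overline{\phi_{g^{-1}}})\,dg=\Lambda(\phi^{*}).
\]

\noindent\textit{The norm.} Write $\phi=uv$, where $u=|\phi|^{\frac{1}{2}}$ and
$v$ is continuous with $|v|=u$. The projection $E_{g^{-1}}$ commutes with the
range of $\pi$, and $E_{g^{-1}}U_{g}=U_{g}$. So for $\xi,\eta \in \clh$,
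\[
\langle \Lambda(\phi)\xi,\eta\rangle
=\int \langle \pi(v_{g})U_{g}\xi,\ \pi(u_{g})E_{g^{-1}}\eta\rangle\,dg.
\]
By (\ref{covariance}),
$U_{g}^{*}\pi(|\phi|_{g})U_{g}=\Delta(g)^{-1}\pi(|\phi^{*}|_{g^{-1}})E_{g}$.
Hence (\ref{average}) gives
\begin{align*}
\int \|\pi(v_{g})U_{g}\xi\|^{2}\,dg
&=\langle \pi(\widehat{|\phi^{*}|})\xi,\xi\rangle,\\
\int \|\pi(u_{g})E_{g^{-1}}\eta\|^{2}\,dg
&=\langle \pi(\widehat{|\phi|})\eta,\eta\rangle.
\end{align*}
Since $\Omega \subset X$, the Cauchy-Schwarz inequality and (\ref{norm}) yield
$\|\Lambda(\phi)\|\leq \|\phi\|_{I,X}$. In particular, $\Lambda(\phi)$ depends
only on the restriction of $\phi$ to $X \rtimes P$. Thus $\Lambda$ descends to
a $*$-homomorphism on $C_{c}(X \rtimes P)$ bounded by the $I$-norm. Its
extension $\lambda$ to $C^{*}(X \rtimes P)$ takes the stated value at
$\widetilde{f}$.

\medskip
\noindent\textit{The range.} The substitution $g \mapsto g^{-1}$ shows that the
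operators $\Lambda(\widetilde{f})$ are exactly the given generators of $\clw$.
So the range of $\lambda$ contains $\clw$. For $f,k \in C_{c}(G)$,
(\ref{average}) and (\ref{U}) give
\[
\pi(\widehat{f})\Lambda(\widetilde{k})
=\iint f(g)k(h)E_{g^{-1}}U_{h}\,dh\,dg
=\iint f(g)k(gh)U_{g}U_{h}\,dh\,dg.
\]
By tensor approximation of the kernel $f(g)k(gh)$, this is a norm limit of sums
of products $\Lambda(\widetilde{f_{1}})\Lambda(\widetilde{f_{2}})$, so it lies
in $\clw$. The generators of $\clw$ form a self-adjoint set, and therefore
$\pi(\widehat{f})\clw \subset \clw$. By Lemma \ref{generators},
$\pi(F)\clw \subset \clw$ for all $F \in C(Y)$. Hence
$\Lambda(F \otimes f)=\pi(F)\Lambda(\widetilde{f})$ lies in $\clw$, and by
tensor approximation so does every $\Lambda(\phi)$. \hfill $\Box$

\medskip
We close with the simplest case in which $\clm$ is larger than $\cla$.

\begin{xmpl}
Let $V$ be the shift semigroup of $P=[0,\infty)$ on $L^{2}[0,\infty)$. Then
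$E_{t}$ is multiplication by $1_{[t,\infty)}$, and $\clm=L^{\infty}[0,\infty)$
has no normal characters. Each $S_{\chi}$ is $\mathbb{R}$ or a half-line,
$(-\infty,x)$ or $(-\infty,x]$. Taking closures identifies the two half-lines
and produces $\Omega_{u}\cong[0,\infty]$. The operator $E_{f}$ is
multiplication by the continuous function
$y \mapsto \int_{-\infty}^{y}f(t)\,dt$ on $[0,\infty]$. Lemma \ref{key} says
that $\chi$ evaluates this function at $\sup S_{\chi}$.
\end{xmpl}

\end{document}
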